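# Reconstructing Curves on Riemannian Manifolds at the Optimal Sampling Density

Claude

*Autonomous unpublished manuscript*

## Abstract

Recovering a closed curve from an unordered set of its points is a basic task in geometry processing. On Riemannian manifolds, Marin, Maggioli, Melzi, Ohrhallinger and Wimmer proved that their SIGDV graph *contains* the correct polygon. They assume a sampling density $\rho<1$ relative to both the local feature size and the injectivity radius, and a non-uniformity ratio $u<2$. We show that a greedy algorithm *computes* the correct polygon for every $\rho\le 1$. It needs no assumption on uniformity, injectivity radius or curvature, and it handles any number of closed curves in any geodesic metric space. The bound is optimal on every complete Riemannian manifold of dimension at least two: for $\rho>1$ the samples need not determine the polygon. In the plane, the previous guarantee for exact reconstruction was $\rho<0.9$. We also prove that the optimal constant for $\varepsilon$-sampling over all manifolds is $1/2$, and that the SIGDV guarantee holds precisely when $u\le2$ and $\rho\le1+1/u$.

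## 1. Introduction

Curves on curved domains appear as decorations on surfaces, as contour lines on the globe, and as trajectories in the space of rigid motions. Often only a set of points on the curve is available, and their order has to be inferred. A useful guarantee should let the points be sparse wherever the curve is simple, and should ask as little as possible of the ambient space.

Marin et al. [MMM\*24] gave a guarantee of this kind for Riemannian manifolds. They intersect the dual Voronoi graph of the samples with the Spheres-of-Influence graph and call the result SIGDV. Their main theorem states that SIGDV contains every edge between consecutive samples, provided that $\rho<1$ and $u<2$. Here $\rho$ measures the gaps against the smaller of the local feature size and the injectivity radius, and $u$ bounds the ratio of adjacent edge lengths.

SIGDV may also contain wrong edges. The final curve in [MMM\*24] is therefore extracted by a traveling salesman heuristic, with no guarantee of correctness. This leaves open whether such samples determine the curve, whether it can be found efficiently, and which hypotheses are needed.

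We answer these questions. Our contributions are the following.

- **Exact reconstruction for $\rho\le1$.** One greedy pass over the dual Voronoi edges returns the correct polygons. Neither $u$ nor the injectivity radius plays a role (Theorem 2). For a single closed curve, the pairwise distances of the samples are enough (Theorem 3). Both results also hold for $\varepsilon$-samplings with $\varepsilon\le1/2$.
- **Matching impossibility results.** No algorithm works for any $\rho>1$, on any complete manifold of dimension at least two. No algorithm works on all manifolds for any $\varepsilon>1/2$ (Theorem 4).
- **The exact range of the SIGDV theorem.** Its conclusion holds on all manifolds if and only if $u\le2$ and $\rho\le1+1/u$ (Theorems 1 and 5). For $u=2$ this allows $\rho=3/2$.

## 2. Related work

The sampling conditions mentioned here are defined in Section 3.

**Euclidean curve reconstruction** from non-uniform samples was put on a provable footing by Amenta, Bern and Eppstein [ABE98], who handled planar $\varepsilon$-samplings with $\varepsilon<0.252$. Dey and Kumar [DK99] reached $\varepsilon<1/3$ in any dimension. Ohrhallinger, Mitchell and Wimmer [OMW16] introduced $\rho$-sampling and proved exact reconstruction in the plane for $\rho<0.9$, and hence for $\varepsilon<0.47$. Marin, Ohrhallinger and Wimmer [MOW22] proved the planar version of the SIGDV theorem.

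Bjerkevik [Bje22] showed that $\varepsilon=0.66$ suffices in $\mathbb R^k$ and that $\varepsilon=0.72$ does not, improving an ambiguous example for $\varepsilon=1$ in [ABE98]. His positive result does not cover the range $\rho\le1$. For instance, four equally spaced points on a circle form a $\rho$-sampling with $\rho=0.77$, but not an $\varepsilon$-sampling with $\varepsilon=0.66$. Our basic tool is to follow the nearest point of the curve along a path that avoids the medial axis. Bjerkevik uses this tool along Euclidean segments.

**Reconstruction on Riemannian manifolds** was studied by Shah and Chatterji [SC13], who use a minimum spanning tree. They need a uniform bound on the gaps, in terms of the smallest feature size and the global injectivity radius. The closest work to ours is [MMM\*24], which makes these conditions local but guarantees only a supergraph. Attali et al. [ADF\*22] give tight bounds for the different problem of recovering a homotopy type, under global reach and curvature bounds.

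**Tours and greedy selection** have both been used for reconstruction. Althaus and Mehlhorn [AM01] proved that the shortest tour is correct for sufficiently dense planar samples. Ohrhallinger and Mudur [OM13] start from a greedy selection of short Delaunay edges guided by vertex degrees. Our first algorithm orders edges by the radius at which they enter the $\alpha$-complex [EKS83]. Our second algorithm is the classical multi-fragment heuristic [Ben92], for which only the reconstruction guarantee is new.

## 3. Background and notations

Throughout, $(\mathcal M,d)$ is a *geodesic metric space*: any two points $x,y$ are joined by a path of length $d(x,y)$. This includes connected complete Riemannian manifolds, with or without boundary, and polyhedral surfaces. A *curve* $\mathcal C\subset\mathcal M$ is a finite union of pairwise disjoint simple closed curves. We do not assume that it is smooth.

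**Definition 1.** The *medial axis* $\Gamma$ is the closure of the set of points of $\mathcal M$ with more than one nearest point on $\mathcal C$. For $p\in\mathcal C$ and $J\subset\mathcal C$, the *local feature size* and the *reach* are
$$\operatorname{lfs}(p)=d(p,\Gamma),\qquad \operatorname{reach}(J)=\inf_{p\in J}\operatorname{lfs}(p).$$

The function $\operatorname{lfs}$ is 1-Lipschitz, or identically $\infty$ if $\Gamma$ is empty. For $x\notin\Gamma$, let $\pi(x)$ be the nearest point of $\mathcal C$. The map $\pi$ is continuous. Indeed, $\mathcal C$ is compact, and if $x_j\to x$ then every accumulation point of $\pi(x_j)$ is a nearest point of $x$.

### 3.1. Curve sampling

A *sample set* is a finite set $S\subset\mathcal C$ with at least three points on each component, so that each component is represented by a polygon. We write $n=|S|$. The samples cut $\mathcal C$ into closed *intervals* $[a,b]$, whose endpoints are called *consecutive*. The *correct reconstruction* $G(\mathcal C,S)$ is the graph on $S$ that joins consecutive samples. Every vertex of this graph has degree two.

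A *midpoint* of $[a,b]$ is a point $m\in[a,b]$ with $d(m,a)=d(m,b)$. One exists by continuity, and it satisfies $d(a,b)\le2d(m,a)$.

**Definition 2** ([ABE98, OMW16, MOW22]). The set $S$ is

- an *$\varepsilon$-sampling* if $d(p,S)<\varepsilon\operatorname{lfs}(p)$ for all $p\in\mathcal C$;
- a *$\rho$-sampling* if $\min\{d(p,a),d(p,b)\}<\rho\operatorname{reach}([a,b])$ for every interval $[a,b]$ and every $p\in[a,b]$;
- a *$\rho,u$-sampling*, where $u>1$, if it is a $\rho$-sampling and $d(a,b)<u\,d(a,a')$ whenever $a'$ and $b$ are the two neighbors of a sample $a$, in either order.

### 3.2. Differential geometry

On a complete Riemannian manifold without boundary, let $i_{\mathcal M}(p)$ be the injectivity radius at $p$. Marin et al. replace $\operatorname{lfs}$ by
$$\operatorname{ilfs}(p)=\min\{\operatorname{lfs}(p),i_{\mathcal M}(p)\}.$$
We call the resulting versions of Definition 2 *injective*. They imply the plain versions. Our positive results assume only the plain conditions, while the counterexamples of Section 4.4 satisfy the injective ones. The thresholds are therefore the same under both conventions.

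## 4. Method

We first bound the distance from an arc to the rest of the curve (Section 4.1), and apply the bound to proximity graphs (Section 4.2). We then give the two algorithms (Section 4.3) and show that the sampling conditions cannot be relaxed (Section 4.4). The proofs are in Appendix A.

### 4.1. Sampling without the injectivity radius

A short path that escapes from an arc has to travel to the medial axis and then back to the curve. Counting both parts gives the following lemma. The corresponding bound in [MMM\*24, Proposition 1] is $\operatorname{ilfs}(p)$.

**Lemma 1.** *Let $J\subset\mathcal C$ be a closed arc with distinct endpoints $a,b$. Let $p\in J\setminus\{a,b\}$ and $c\in\mathcal C\setminus J$. If $d(p,c)\le\min\{d(p,a),d(p,b)\}$, then*
$$d(p,c)\ge\operatorname{lfs}(p)+\operatorname{reach}(J).$$

Our algorithms need a condition at only three points of each interval.

**Definition 3.** A sample set is *admissible* if every interval $[a,b]$ has a midpoint $m$ with
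$$d(m,a)<\min\{\operatorname{lfs}(a),\operatorname{lfs}(m),\operatorname{lfs}(b)\}.$$

**Proposition 1.** *Every $\rho$-sampling with $\rho\le1$ is admissible, and so is every $\varepsilon$-sampling with $\varepsilon\le1/2$.*

The second part adapts the planar conversion $\rho=\varepsilon/(1-\varepsilon)$ of [OMW16].

### 4.2. The dual Voronoi graph and SIGDV

The Voronoi cell of $a\in S$ is $V(a)=\{x\in\mathcal M: d(x,a)=d(x,S)\}$. The *dual Voronoi graph* joins two samples when their cells meet.

**Definition 4.** The *contact radius* of a dual Voronoi edge $ab$ is
$$w(a,b)=\inf\{d(x,a):x\in V(a)\cap V(b)\}.$$

If the cells grow from the samples at unit speed, then $w(a,b)$ is the time at which these two cells first touch. The next two lemmas bound this time from above for correct edges and from below for wrong ones.

**Lemma 2.** *Let $m$ be a midpoint of an interval $[a,b]$, with $d(m,a)<\operatorname{lfs}(m)+\operatorname{reach}([a,b])$. Then $m$ lies in $V(a)\cap V(b)$ and in no other cell. In particular, $ab$ is a dual Voronoi edge and $w(a,b)\le d(m,a)$.*

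**Lemma 3.** *If $ab$ is a dual Voronoi edge and $a,b$ are not consecutive, then $w(a,b)\ge\min\{\operatorname{lfs}(a),\operatorname{lfs}(b)\}$.*

Let $\nu(a)$ be the distance from $a$ to the nearest other sample. The *Spheres-of-Influence graph* (SIG) [Tou88] joins $a$ and $b$ when $d(a,b)\le\nu(a)+\nu(b)$. SIGDV is its intersection with the dual Voronoi graph.

**Theorem 1.** *Let $S$ be a $\rho$-sampling of a curve $\mathcal C$ in a geodesic metric space.*

1. *If $\rho\le2$, the dual Voronoi graph contains $G(\mathcal C,S)$.*
2. *If $S$ is a $\rho,u$-sampling with $u\le2$ and $\rho\le1+1/u$, then SIGDV contains $G(\mathcal C,S)$.*

### 4.3. Curve reconstruction by greedy selection

For an admissible sample set, Lemmas 2 and 3 show that a dual Voronoi edge $ab$ is correct exactly when $w(a,b)<\min\{\operatorname{lfs}(a),\operatorname{lfs}(b)\}$. An algorithm cannot apply this test, because it does not know $\operatorname{lfs}$. The test does imply, however, that every wrong edge has an endpoint at which both correct edges have a smaller contact radius. Sorting the edges is therefore enough.

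> **Algorithm 1.**
> 1. Sort the dual Voronoi edges by nondecreasing contact radius, breaking ties arbitrarily.
> 2. Scan the edges in this order. Accept an edge if each of its endpoints has fewer than two accepted edges.
> 3. Return the accepted edges.

**Theorem 2.** *Let $S$ be an admissible sample set of a curve $\mathcal C$ in a geodesic metric space. Then Algorithm 1 returns exactly $G(\mathcal C,S)$. In particular, it does so for every $\rho$-sampling with $\rho\le1$ and every $\varepsilon$-sampling with $\varepsilon\le1/2$.*

The algorithm has no parameters, and it is not told the number of components.

**Reconstruction from distances.** When $\mathcal C$ is connected, as is assumed in the analysis of [MMM\*24], the Voronoi diagram can be avoided. The reason is the following property of short chords.

**Lemma 4.** *Let $p\ne q$ be points of $\mathcal C$ with $d(p,q)<\operatorname{lfs}(p)+\operatorname{lfs}(q)$. Then some arc $J\subset\mathcal C$ with endpoints $p,q$ satisfies $d(y,z)<d(p,q)$ for all $y,z\in J$ with $\{y,z\}\ne\{p,q\}$.*

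> **Algorithm 2** (multi-fragment heuristic on a graph $K$ with vertex set $S$).
> 1. Sort the edges $ab$ of $K$ by nondecreasing $d(a,b)$, breaking ties arbitrarily.
> 2. Scan the edges in this order. Accept an edge unless it would create a vertex of degree three or a cycle with fewer than $n$ vertices.
> 3. Return the accepted edges.

**Theorem 3.** *Let $S$ be an admissible sample set of a connected curve $\mathcal C$ in a geodesic metric space. If $K$ contains $G(\mathcal C,S)$, then Algorithm 2 returns exactly $G(\mathcal C,S)$.*

One may always take $K$ to be the complete graph. Under the hypotheses of [MMM\*24], one may also take $K$ to be SIGDV.

Distances alone cannot handle an unknown number of components in this generality. Place tight, widely separated triples of samples on a circle, viewed as both the space and the curve. Now attach a bypass across each triple, slightly longer than the arc it bypasses, and take the resulting small loops as the curve. Both sample sets are admissible and have the same distance matrix, but their reconstructions differ.

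### 4.4. Optimality of the sampling conditions

Call $S$ *ambiguous* for a sampling condition if it satisfies that condition for two smooth connected curves $\mathcal C_1,\mathcal C_2$ in the same manifold, with $G(\mathcal C_1,S)\ne G(\mathcal C_2,S)$. No algorithm can be correct for both curves, even with full knowledge of the manifold. The manifolds in this subsection have no boundary.

**Theorem 4.**

1. *Let $\rho>1$ and $u>10/9$. Every complete Riemannian manifold of dimension at least two contains an ambiguous injective $\rho,u$-sampling.*
2. *There is a set of five points on a flat torus that is an ambiguous injective $\rho,u$-sampling for all $\rho>1$ and all $u>1$.*
3. *For every $\varepsilon>1/2$, some complete hyperbolic surface contains an ambiguous injective $\varepsilon$-sampling with five points.*

Thus $\rho=1$ is the exact threshold on each individual manifold of dimension at least two. By part 2, no bound on $u$ raises the threshold for the class of all manifolds. Both ranges in Theorem 1 are exact as well.

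**Theorem 5.** *Let $\rho>0$ and $u>1$.*

1. *If $\rho>2$, some smooth connected curve in the Euclidean plane has an injective $\rho,u$-sampling whose dual Voronoi graph misses a correct edge.*
2. *If $u>2$ or $\rho>1+1/u$, some smooth connected curve in the hyperbolic plane has an injective $\rho,u$-sampling whose SIG, and hence whose SIGDV, misses a correct edge.*

## 5. Applications

### 5.1. Euclidean curves

In the plane, the Voronoi diagram can be built in $O(n\log n)$ time, and each of its $O(n)$ edges yields a contact radius in constant time. Pairs of cells that meet only at a Voronoi vertex can be ignored: they are wrong edges by Lemma 2, and Algorithm 1 would reject them. Any number of closed planar curves can thus be reconstructed in $O(n\log n)$ time for $\rho\le1$. This improves the bound $\rho<0.9$ of [OMW16] to the optimal one.

Mamano et al. [MEE\*19] compute the multi-fragment tour in $O(n\log n)$ time in any fixed Euclidean dimension. By Theorem 3, that tour is the correct reconstruction of a connected curve whenever $\rho\le1$.

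### 5.2. Motion tracking

To order samples of a closed rigid motion, Marin et al. approximate the Voronoi diagram of $SE(3)$ by one in $\mathbb R^7$. Algorithm 2 on the complete graph needs no diagram. For the product metric on $SO(3)\times\mathbb R^3$, the distance between two poses is $\sqrt{\theta^2+\ell^2}$, where $\theta$ is the angle of the relative rotation and $\ell$ is the distance between the positions. An admissible sample set is therefore ordered exactly with $O(n^2)$ such evaluations and $O(n^2\log n)$ further operations.

## 6. Conclusions

On every complete Riemannian manifold of dimension at least two, $\rho$-samplings determine closed curves if and only if $\rho\le1$. A greedy algorithm reconstructs them throughout this range, with no hypothesis on uniformity or injectivity radius. The range in which SIGDV always contains the answer extends to $\rho=1+1/u$, so it includes sample sets for which the answer is not unique.

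The constant $\varepsilon=1/2$ and the bound $1+1/u$ are optimal over all manifolds, but a particular manifold may allow more. In particular, we do not narrow the gap between $0.66$ and $0.72$ for Euclidean $\varepsilon$-samplings [Bje22]. Open curves and noisy samples are also outside our results.

## Appendix A. Proofs

### A.1. Reconstruction guarantees

**Proof of Lemma 1.** Let $\gamma$ be a shortest path from $p$ to $c$. Every point $x$ of $\gamma$ satisfies
$$d(x,c)=d(p,c)-d(p,x)\le d(p,a)-d(p,x)\le d(x,a),$$
and likewise $d(x,c)\le d(x,b)$. So neither $a$ nor $b$ is the unique nearest point of $x$ on $\mathcal C$.

Until $\gamma$ meets $\Gamma$, the projection $\pi\circ\gamma$ is therefore a continuous path in $\mathcal C\setminus\{a,b\}$. It starts at $p$, so it stays in $J$. If $\gamma$ avoided $\Gamma$ altogether, this path would end at $c\notin J$. Hence $\gamma$ has a first point $x$ in the closed set $\Gamma$.

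Some nearest point $z$ of $x$ on $\mathcal C$ lies in $J$. If $x=p$, take $z=p$. Otherwise take an accumulation point of $\pi(y)$ as $y$ approaches $x$ along $\gamma$ from the side of $p$. Since $x\in\Gamma$,
$$d(p,c)=d(p,x)+d(x,c)\ge d(p,x)+d(x,z)\ge\operatorname{lfs}(p)+\operatorname{lfs}(z)\ge\operatorname{lfs}(p)+\operatorname{reach}(J).\qquad\square$$

**Proof of Proposition 1.** Let $m$ be a midpoint of an interval $[a,b]$, and put $\delta=d(m,a)$. For a $\rho$-sampling with $\rho\le1$ we have $\delta<\operatorname{reach}([a,b])$, which suffices.

For an $\varepsilon$-sampling with $\varepsilon\le1/2$, let $c$ be a sample nearest to $m$. If $c\notin\{a,b\}$, Lemma 1 gives $d(m,c)\ge\operatorname{lfs}(m)$, contrary to the sampling condition. So $\delta=d(m,S)$ and $\operatorname{lfs}(m)>2\delta$. The Lipschitz property then gives $\operatorname{lfs}(a),\operatorname{lfs}(b)>\delta$. $\square$

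**Proof of Lemma 2.** Suppose a sample $c\notin\{a,b\}$ has $d(m,c)\le d(m,a)$. Lemma 1 with $J=[a,b]$ gives $d(m,c)\ge\operatorname{lfs}(m)+\operatorname{reach}([a,b])>d(m,a)$, a contradiction. So the samples nearest to $m$ are exactly $a$ and $b$. $\square$

**Proof of Lemma 3.** Suppose some $x\in V(a)\cap V(b)$ has $d(x,a)=d(x,b)<\min\{\operatorname{lfs}(a),\operatorname{lfs}(b)\}$. Let $\gamma$ consist of a shortest path from $a$ to $x$, followed by one from $x$ to $b$. Both halves avoid $\Gamma$, so $\pi\circ\gamma$ is a path in $\mathcal C$ from $a$ to $b$.

For $y$ on the first half and any $s\in S$,
$$d(y,s)\ge d(x,s)-d(x,y)\ge d(x,a)-d(x,y)=d(y,a).$$
Since the nearest point of $y$ is unique, $\pi(y)$ is not a sample other than $a$. In the same way, the projection of the second half meets no sample other than $b$. But $b$ is not consecutive to $a$, so every path in $\mathcal C$ from $a$ to $b$ passes through one of the two neighbors of $a$. This is a contradiction. $\square$

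**Proof of Theorem 1.** For $\rho\le2$, a midpoint $m$ of $I=[a,b]$ satisfies $d(m,a)<2\operatorname{reach}(I)\le\operatorname{lfs}(m)+\operatorname{reach}(I)$. Part 1 follows from Lemma 2.

In part 2 we have $\rho<2$, so it remains to show that a correct edge $ab$ belongs to SIG. Put $\ell=d(a,b)$. By symmetry it suffices to prove $\nu(a)>\ell/2$.

Let $a'$ be the other neighbor of $a$. Then $d(a,a')>\ell/u\ge\ell/2$. The sampling condition at midpoints of the two intervals gives
$$\operatorname{reach}([a,b])>\frac{\ell}{2\rho},\qquad \operatorname{reach}([a',a])>\frac{d(a,a')}{2\rho}>\frac{\ell}{2\rho u}.$$
Suppose a sample $c\ne a$ has $d(a,c)\le\ell/2$. Then $c\notin\{a',b\}$, and Lemma 1 applies with $J=[a',a]\cup[a,b]$ and $p=a$. It yields
$$d(a,c)\ge\operatorname{lfs}(a)+\operatorname{reach}(J)>\frac{\ell}{2\rho}\Big(1+\frac1u\Big)\ge\frac\ell2,$$
a contradiction. $\square$

**Proof of Theorem 2.** By Lemma 2 and admissibility, every correct edge $ab$ is a dual Voronoi edge and satisfies
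$$w(a,b)<\min\{\operatorname{lfs}(a),\operatorname{lfs}(b)\}.\tag{1}$$
We show by induction that the accepted edges are exactly the correct edges scanned so far.

When a correct edge is scanned, each of its endpoints has at most one accepted edge. So it is accepted.

When a wrong edge $ab$ is scanned, name its endpoints so that $\operatorname{lfs}(a)\le\operatorname{lfs}(b)$. Lemma 3 gives $w(a,b)\ge\operatorname{lfs}(a)$. By (1), both correct edges at $a$ have a strictly smaller contact radius. They have already been accepted, so $ab$ is rejected.

The last assertion of the theorem follows from Proposition 1. $\square$

**Proof of Lemma 4.** A shortest path $\gamma$ from $p$ to $q$ avoids $\Gamma$, since otherwise its length would be at least $\operatorname{lfs}(p)+\operatorname{lfs}(q)$. The image of $\pi\circ\gamma$ is thus a connected subset of $\mathcal C$ containing $p$ and $q$. It contains an arc $J$ with these endpoints.

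Let $y=\pi(x)$ and $z=\pi(x')$ be points of $J$, named so that $x$ is no later than $x'$ on $\gamma$. Nearest points are unique along $\gamma$. Hence $d(y,x)\le d(p,x)$, with equality only if $y=p$. Likewise $d(x',z)\le d(x',q)$, with equality only if $z=q$. Therefore
$$d(y,z)\le d(y,x)+d(x,x')+d(x',z)\le d(p,q),$$
and the last inequality is strict unless $y=p$ and $z=q$. $\square$

**Proof of Theorem 3.** We use the same induction as for Theorem 2. A correct edge is always accepted, because $G(\mathcal C,S)$ is a single cycle on $n$ vertices. Let $pq$ be a wrong edge, with $\operatorname{lfs}(p)\le\operatorname{lfs}(q)$.

*Case 1: $d(p,q)\ge\operatorname{lfs}(p)+\operatorname{lfs}(q)$.* By admissibility, both correct edges at $p$ have length less than $2\operatorname{lfs}(p)\le d(p,q)$. They have already been accepted, so $pq$ is rejected.

*Case 2: $d(p,q)<\operatorname{lfs}(p)+\operatorname{lfs}(q)$.* The arc $J$ of Lemma 4 is a union of intervals, none of which has the endpoint pair $\{p,q\}$. The corresponding correct edges are all strictly shorter than $pq$, so they already form an accepted path from $p$ to $q$. The complementary arc has a sample in its interior, because $p$ and $q$ are not consecutive. Thus $pq$ would close a cycle with fewer than $n$ vertices, and it is rejected. $\square$

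### A.2. Tools for the counterexamples

**Closing up.** Several examples start from finitely many disjoint smooth unbounded curves in the Euclidean or hyperbolic plane, where $\operatorname{ilfs}=\operatorname{lfs}$. Each curve ends in two geodesic rays. Finitely many samples are given, and each ray starts at a sample and contains no other.

Fix a *step* $s>0$, a ratio $v\in(1,u)$ and a radius $r_*>0$. The *tail* of a ray is its initial segment of length $sv/(v-1)$. The *core* is what remains of the curves when each ray is shortened to its tail.

Choose a disk containing the $2r_*$-neighborhood of the core. Cut the rays at its boundary, and join the loose ends smoothly by disjoint arcs outside the disk. A point within distance $r_*$ of a curve point $p$ has all its nearest points within distance $2r_*$ of $p$. So $\min\{\operatorname{lfs},r_*\}$ is unchanged on the core. We always take $r_*$ at least as large as the lower bounds on $\operatorname{lfs}$ that we use.

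Along each tail, add samples at successive distances $s,s/v,\dots,s/v^k$. Divide each remaining connecting arc into equal *fine* intervals of length $(1+o(1))s/v^k$, as $k\to\infty$. On a smooth closed curve, short chords are asymptotic to their arcs, and $\operatorname{lfs}$ has a positive minimum. For large $k$, the ratio at every new sample is therefore less than $u$, and the fine intervals satisfy the $\rho$-condition.

It remains only to check the ratios at the given samples and the $\rho$-condition on the non-fine intervals, all of which lie in the core.

A single line can be closed into one curve in this way. So can three lines of which one separates the other two: join them in an S shape, and lead the last arc around the outside.

**Hyperbolic distances.** We use two standard formulas, for quadrilaterals with three right angles and for right-angled pentagons [Bus92, §2.3]. Take two perpendicular lines through a point $o$, called the axes. Let $W$ be a line perpendicular to one axis at distance $h$ from $o$.

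- A point of the other axis at distance $t$ from $o$ has distance $r$ from $W$, where $\sinh r=\sinh h\cosh t$.
- If $\sinh h>1$, a line perpendicular to the other axis at distance $h$ from $o$ is disjoint from $W$. Their distance $D$ satisfies $\cosh D=\sinh^2h$.

For $h\ge2$ we have $\sinh h\ge0.49e^h$. Hence $e^r/2\ge0.24e^{h+t}$ and $e^D\ge0.24e^{2h}$, which give
$$r\ge h+t-1,\qquad D\ge2h-2.\tag{2}$$

### A.3. Optimality

**Proof of Theorem 4, part 1.** We build a planar configuration that can be connected in two ways, close it up, and transfer it to the manifold.

*Step 1: a transition arc.* We need a smooth function $g$ with the following properties:

- $g(\xi)=-\xi$ for $\xi\le0$, and $g(\xi)=0$ for $\xi\ge1.8$;
- $|g(\xi)|<0.3$ for $\xi\ge0$;
- the graph of $g$ has curvature at most 1 in absolute value, and slope angle in $[-45^\circ,35^\circ]$.

We prescribe the sine $\sigma(\xi)$ of the slope angle, with $g(0)=0$. Then $g'=\sigma/\sqrt{1-\sigma^2}$, and the signed curvature is $\sigma'$.

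Put $\alpha=1/\sqrt2$. Let $\sigma=-\alpha$ for $\xi\le0$. From there, let $\sigma$ rise at unit rate to a value $\beta\in(0,1)$, fall at unit rate to $0$, and remain $0$. The final value of $g$ is $1+\alpha-2\sqrt{1-\beta^2}$. This is strictly increasing in $\beta$ and vanishes at $\beta=0.521\ldots$. For that value,
$$\alpha+2\beta<1.76,\qquad \max_{\xi\ge0}|g|=1-\alpha<0.3,\qquad \arcsin\beta<32^\circ.$$
Now convolve $\sigma$ with a smooth probability density supported in a short interval $[0,\tau]$. The result is still 1-Lipschitz and still equals $-\alpha$ for $\xi\le0$. By the intermediate value theorem, a small change of $\beta$ restores the final value $0$. For small $\tau$, all the required properties hold.

*Step 2: two connections.* Place the graph of $g|_{[0,\infty)}$ in the $xy$-plane, with its origin at $(1,1)$ and its axes rotated by $45^\circ$. Add its mirror image in the $y$-axis, and the segment from $(-1,1)$ to $(1,1)$. The result is the graph of a smooth even function $f\ge1$, with curvature at most 1 in absolute value. We have $f(x)=|x|$ for $|x|\ge x_0:=1+1.8/\sqrt2$.

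Let $H$ be the union of the graphs of $f$ and $-f$, and let $H'$ be its rotation by $90^\circ$. Both contain the eight samples $(\pm1,\pm1)$ and $(\pm x_0,\pm x_0)$, and both end in the same four diagonal rays. The set $H$ uses the horizontal sides of the square $[-1,1]^2$, while $H'$ uses the vertical sides.

Every open unit disk tangent to $H$ is disjoint from $H$. To see this, note that the sine of the slope angle of $f$ is 1-Lipschitz in $x$. On the lower and upper halves of a unit circle, the same quantity has derivative $+1$ and $-1$ respectively. Integrating the slopes from a point of tangency shows that the graph of $f$ stays below its upper tangent disk and above its lower one. Both disks lie in $\{y>-1\}$, so they also miss the graph of $-f$. The disks tangent to the graph of $-f$ are symmetric.

It follows that a point at distance less than 1 from $H$ has a unique nearest point on $H$. So $\operatorname{lfs}\ge1$ on $H$, and likewise on $H'$.

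*Step 3: closing up.* Use the step $s=1.8$ and $r_*=1$. Take two copies of the configuration, in disjoint disks placed side by side. Label the loose ends by compass directions, and join them outside both disks as follows:
$$NE_1\text{–}NW_2,\qquad SE_1\text{–}SW_2,\qquad NW_1\text{–}NE_2\ \text{(above)},\qquad SW_1\text{–}SE_2\ \text{(below)}.$$
Let $\mathcal C_1$ use $H$ in the first disk and $H'$ in the second, and let $\mathcal C_2$ do the opposite. Each is a single smooth closed curve. Sample their common parts identically, as in Section A.2. The two reconstructions differ on the sides of the squares.

A point on a side of a square is within distance 1 of an endpoint of its interval. On a transition arc this distance is at most $\sqrt{0.9^2+0.3^2}<1$, and on a tail it is at most $0.9$. The ratios at the given samples are $10/9$ and $1$. We thus have a $\rho,u$-sampling of both curves.

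*Step 4: transfer to $\mathcal M$.* View the plane as a subspace of a tangent space $T_o\mathcal M$, and fix $1/\rho<\lambda<\lambda'<1$. Let $\gamma$ parametrize $\mathcal C_i$ by arc length.

Let $x\in T_o\mathcal M$ be within distance $\lambda'$ of the core of $\mathcal C_i$. Its nearest points on $\mathcal C_i$ are those of its orthogonal projection to the plane. So $|x-\gamma(\cdot)|^2$ has a unique minimizer. The second derivative there is at least $2(1-\lambda')>0$, by the curvature bound. By the tubular neighborhood theorem, the minimizer is also unique and nondegenerate for all $x$ within some distance $2r_0>0$ of the whole curve. Choose the fine intervals shorter than $r_0$.

Map the construction into $\mathcal M$ by $x\mapsto\exp_o(tx)$, and divide all distances by $t$. This rescaling does not affect the sampling conditions. As $t\to0$, the rescaled squared distance converges to the Euclidean one in $C^2$ on compact sets, and the rescaled injectivity radii tend to infinity.

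For small $t$, minimizers remain unique on the two compact neighborhoods above. Otherwise, along a sequence $t\to0$, two distinct minimizers would converge to the same Euclidean minimizer. Near that point the second derivatives are eventually positive, which is a contradiction.

Hence, for small $t$, we have $\operatorname{ilfs}\ge\lambda$ on the cores and $\operatorname{ilfs}\ge r_0$ on both curves. Since $\rho\lambda>1$ and the finitely many ratio conditions are strict, the image is an injective $\rho,u$-sampling of both curves. $\square$

**Proof of Theorem 4, part 2.** Let $\Lambda$ be the lattice generated by $(1,2)$ and $(2,-1)$. Take $\mathcal M=\mathbb R^2/\Lambda$ and $S=\mathbb Z^2/\Lambda$. The map $(x,y)\mapsto x+2y$ identifies $S$ with $\mathbb Z/5$.

The horizontal integer lines project to one simple closed geodesic, which visits the samples in the order $0,1,2,3,4$. The vertical integer lines project to another, with the order $0,2,4,1,3$. On both curves $\operatorname{lfs}=1/2$, and the injectivity radius is $\sqrt5/2$. Consecutive samples are at distance 1, and each point of an interval is within $1/2$ of an endpoint. The conditions therefore hold for all $\rho>1$ and $u>1$. $\square$

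**Proof of Theorem 4, part 3.** We build a hyperbolic version of this torus. Fix $h>2$ and two perpendicular axes through a point $o$. Let $Q$ be the convex region containing $o$ that is bounded by the four lines perpendicular to the axes at distance $h$ from $o$. Opposite sides of $Q$ are $2h$ apart, so by (2) any two sides are at least $2h-2$ apart.

Take copies $Q_i$, for $i\in\mathbb Z/5$. Glue the right side of $Q_i$ to the left side of $Q_{i+1}$, and its top side to the bottom side of $Q_{i+2}$, by translations along the axes. The result is a hyperbolic surface without boundary. It is complete because the sides are uniformly separated.

Let $S$ consist of the five centers. The horizontal and vertical axes form simple closed geodesics $\mathcal C_1$ and $\mathcal C_2$, with the same two orders as in part 2. We check the sampling condition for $\mathcal C_1$; the argument for $\mathcal C_2$ is identical. Let $p\in\mathcal C_1$ lie at distance $t\le h$ along the axis from the center of its tile.

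*Feature size.* Let $\mathcal W$ be the union of all top and bottom sides. A shortest path from $\mathcal C_1$ to a point leaves $\mathcal C_1$ perpendicularly. It cannot continue past its first point on $\mathcal W$. Indeed, its mirror image in the adjacent tile reaches that point with the same length and a different direction, so continuing would give a shortest path with a corner.

Each point outside $\mathcal W$ lies on exactly one perpendicular from $\mathcal C_1$ that has not yet reached $\mathcal W$, namely the one within its own tile. Thus $\Gamma\subset\mathcal W$.

Identify all the tiles and fold along both axes. This gives a continuous, length-preserving map onto a quarter of $Q$. It sends $\mathcal W$ to the top side, and $p$ to the point of the horizontal axis at distance $t$ from $o$. By (2),
$$\operatorname{lfs}(p)\ge d(p,\mathcal W)\ge h+t-1.$$

*Injectivity radius.* On a complete hyperbolic surface, $i_{\mathcal M}(p)$ is half the length of the shortest geodesic loop at $p$. By continuity we may assume that $p$ is interior to its tile. A geodesic loop cannot stay in one tile, and it cannot enter and leave a tile through the same side. It therefore traces a closed walk without immediate reversals in the gluing graph, which is the simple graph $K_5$. Such a walk has at least three edges, so the loop crosses at least two tiles from side to side. Hence $i_{\mathcal M}(p)\ge2h-2$.

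Together these bounds give $\operatorname{ilfs}(p)\ge h+t-2$, and so
$$\frac{d(p,S)}{\operatorname{ilfs}(p)}\le\frac{t}{h+t-2}\le\frac{h}{2h-2}.$$
For large $h$, this is less than any given $\varepsilon>1/2$. $\square$

**Proof of Theorem 5.** *Part 1.* Choose $2<h<\rho$. Take the lines $y=0$ and $y=\pm2$, on which $\operatorname{lfs}=1$. Place samples at $a=(-h,0)$, $b=(h,0)$ and $(0,\pm2)$, and close up with step $2h$. This gives a $\rho,u$-sampling in which $ab$ is a correct edge. Every point $(0,y)$ of the bisector of $a$ and $b$ is strictly closer to one of $(0,\pm2)$, because $(|y|-2)^2<y^2+h^2$. So $V(a)\cap V(b)$ is empty.

*Part 2, for $u>2$.* Choose $2<v<u$. Place $a$ and $b$ at distance 1 on a hyperbolic line, and close up with step $1/v$ and $r_*>1/\rho$. This gives a $\rho,u$-sampling with $\nu(a)+\nu(b)\le2/v<d(a,b)$.

*Part 2, for $\rho>1+1/u$.* Choose $v\in(1,u)$ and $\rho'$ with $1+1/v<\rho'<\rho$. For a large number $h$, put
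$$R=\frac h{\rho'},\qquad r=\frac h{v\rho'}.$$
Place $a$ and $b$ at distance $2h$ on a hyperbolic line $L$. At the points of $L$ lying $R-r$ beyond $a$ and beyond $b$, erect perpendicular segments of length $2r$, on opposite sides of $L$. Call their far ends $c$ and $c'$, and let $L_c$ and $L_{c'}$ be the lines perpendicular to the segments at these ends.

The three lines are pairwise at least $2r$ apart, so $\operatorname{lfs}\ge r$ on their union. The points equidistant from $L$ and $L_c$ form the perpendicular bisector of the first segment, and similarly for $L_{c'}$. Between these two bisectors, every point has a unique nearest point, which lies on $L$. By (2), every $p\in[a,b]$ therefore satisfies
$$\operatorname{lfs}(p)\ge r+(R-r)-1=R-1.$$

Take $a,b,c,c'$ as samples, and close up with step $2h/v$. The interval $[a,b]$ satisfies the $\rho$-condition because $h<\rho(R-1)$ for large $h$. The intervals on the tails satisfy it because $h/v=\rho'r<\rho r$. The ratios at the four given samples are $v$ and $1$. So we have a $\rho,u$-sampling. However,
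$$\nu(a)\le d(a,c)\le(R-r)+2r=\frac h{\rho'}\Big(1+\frac1v\Big)<h,$$
and likewise $\nu(b)<h$. The correct edge $ab$ has length $2h$, so it is not in SIG. $\square$
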